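\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mot}{\operatorname{Mot}}

\begin{document}

\title{Type $II$ Arveson systems\\ with prescribed gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

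\begin{abstract}
Every second countable locally compact group, with any continuous action by
motions, is realized as the gauge group (modulo scalars) of a type $II$ Arveson
system, with that action on the units. In particular, all automorphisms may be
scalar. For finite index, the abelian groups of motions produced by gauge
groups are exactly the Polishable ones.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\noindent
\parbox[t]{6.2cm}{\small\textit{\dots as yet we lack a clear understanding of
how to assemble $E$ out of its type $I$ part $E_I$ and perhaps other data.}\\
\mbox{}\hfill W.~Arveson \cite{Ar02}}\hfill
\parbox[t]{6.9cm}{\small\textit{\dots to our knowledge in all cases when the
gauge group has been proven to be locally compact, it has also turned out to be
a Lie group.}\\
\mbox{}\hfill I.~Hirshberg, D.~Markiewicz \cite{HM}}

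\bigskip

If an Arveson system (a product system of Hilbert spaces) has units, they
generate a subsystem, called its classical part. This is the Fock system over a
Hilbert space $K$, whose dimension $N$ is the index. The system has type $I_N$
when it equals its classical part, and type $II_N$ otherwise. Up to phases, the
normalized units are the points of $K$, and an automorphism of the system acts
on them as a motion of $K$. In type $I$ every motion occurs
\cite[3.8.4]{Ar}.

In type $II$ some motions may be lost. Tsirelson \cite{Ts08} constructed a type
$II_1$ system in which the shifts of the plane along one line survive and the
other shifts do not. Hence the gauge group (the group of all automorphisms)
need not be transitive on the normalized units, which answered a question of
Liebscher \cite{Li}. In that example every orbit still contains a line.

We show that both the gauge group and its action can be prescribed. For every
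$N\ge1$, every second countable locally compact group $G$ and every continuous
action of $G$ on $K$ by motions, there is a type $II_N$ system whose gauge
group modulo scalars is $G$, acting in the given way (Theorem \ref{main}). So
every orbit may be a single point, and the gauge group may consist of the
scalars alone. Going beyond locally compact groups, we determine for finite $N$
all abelian groups of motions that can occur (Theorem \ref{abelian}).

The construction inserts finitely many marked instants into the time axis.
Immediately after each mark, the system is in an infinite product state, spread
over time intervals that shrink to the mark. This state obstructs the unwanted
automorphisms. The marks bring automorphisms of their own; these are removed by
a second generation of marks, and so on.

\section{Definitions and statement of the results}\label{s:def}

Hilbert spaces are complex and separable, and scalar products are linear in the
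first argument. An \emph{Arveson system} \cite[3.1.1]{Ar} is a Borel field
$E=(E_t)_{t>0}$ of Hilbert spaces with an associative Borel multiplication that
induces unitary operators $E_s\otimes E_t\to E_{s+t}$. We treat these operators
as identifications. A \emph{subsystem} is a Borel field of non-zero closed
subspaces $F_t\subset E_t$ with $F_s\otimes F_t=F_{s+t}$. A \emph{unit} is a
nowhere vanishing Borel section $v$ with $v_sv_t=v_{s+t}$; it spans a subsystem
$\C v$. An \emph{automorphism} is a Borel family of unitary operators
$\Theta_t$ on $E_t$ with $\Theta_s\otimes\Theta_t=\Theta_{s+t}$. We often drop
the subscript $t$.

The automorphisms form the \emph{gauge group} $\Aut(E)$. The \emph{trivial}
ones, $z(\lambda)_t=e^{i\lambda t}$ for $\lambda\in\R$, form a central subgroup.
We give $\Aut(E)$ the strong operator topology of the operators
$\widehat\Theta=\int^\oplus_{(0,1)}\Theta_t\,dt$.

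\begin{lemma}\label{polish}
The map $\Theta\mapsto\widehat\Theta$ identifies $\Aut(E)$ with a closed
subgroup of a unitary group. In particular, $\Aut(E)$ is a Polish group.
\end{lemma}

\begin{proof}
A subset of $(0,\infty)$ that is closed under addition and contains almost
every point of $(0,1)$ is all of $(0,\infty)$. Applied to $\{t:\Theta_t=1\}$,
this gives injectivity. Let $\widehat{\Theta^n}$ converge strongly to a unitary
operator. Then the limit is decomposable, and along a subsequence $\Theta^n_t$
converges strongly to a unitary operator for almost all $t\in(0,1)$. The set of
$t$ for which this holds is closed under addition. So it holds for all $t$, and
the limits form an automorphism.
\end{proof}

(The topology used in \cite{HM} is Polish and at least as fine as ours, so the
two coincide by the open mapping theorem.)

Fix a Hilbert space $K$ of dimension $N$, $1\le N\le\infty$, and put
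$\omega(a,a')=\operatorname{Im}\ip a{a'}$. Let $E^0$ be the Fock system:
$E^0_t$ is the symmetric Fock space over $L_2((0,t);K)$. The normalized
exponential vectors of the constant functions $a\in K$ give units $u^a$, with
\begin{equation}\label{units}
\ip{u^a_t}{u^{a'}_t}=\exp\bigl(-\tfrac t2\|a-a'\|^2+it\,\omega(a,a')\bigr).
\end{equation}
These units generate $E^0$, and every unit of $E^0$ is $e^{\gamma t}u^a_t$ for
some $\gamma\in\C$ and $a\in K$. We write $u$ for the vacuum $u^0$.

Let $M(K)$ be the group of \emph{motions} $a\mapsto Ua+a_0$, with $U$ unitary,
under the topology of pointwise convergence. By \eqref{units}, each
$m\in M(K)$ defines an automorphism $\sigma(m)$ of $E^0$,
\begin{equation}\label{sigma}
\sigma(m)_t\,u^a_t=e^{it\,\omega(m(0),m(a))}\,u^{m(a)}_t .
\end{equation}
The operator $\sigma(m)_t$ is strongly continuous in $m$. Arveson's theorem
\cite[3.8.4]{Ar} says that every automorphism of $E^0$ is uniquely of the form
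$z(\lambda)\sigma(m)$. Evaluating on the vacuum gives
$\sigma(m)\sigma(m')=z\bigl(\omega(m(0),mm'(0))\bigr)\sigma(mm')$.

Let $E$ have type $II_N$, and identify its classical part with $E^0$. Every
$\Theta\in\Aut(E)$ preserves $E^0$ and so determines a motion $m_\Theta$. The
homomorphism $\Theta\mapsto m_\Theta$ is continuous, because
$|\ip{\Theta u^a_t}{u^{a'}_t}|=\exp(-\frac t2\|m_\Theta(a)-a'\|^2)$. Its range
$\Mot(E)$ is the \emph{group of motions} of $E$. The main theorem of
\cite{Ts08} states that $\Mot(E)$ need not be transitive on $K=\C$.

For a topological group $G$ and a continuous homomorphism $\rho:G\to M(K)$, put
\begin{equation}\label{cocycle}
c(g,h)=\omega\bigl(\rho(g)(0),\rho(gh)(0)\bigr).
\end{equation}
Let $G_\rho$ be the space $\R\times G$ with the multiplication
$(\lambda,g)(\mu,h)=(\lambda+\mu+c(g,h),gh)$.

\begin{theorem}\label{main}
Let $1\le N\le\infty$, let $G$ be a second countable locally compact group, and
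let $\rho:G\to M(K)$ be a continuous homomorphism. Then there exist an Arveson
system $E$ of type $II_N$ and automorphisms $\alpha_g$ of $E$ extending
$\sigma(\rho(g))$, such that
\[
G_\rho\to\Aut(E),\qquad(\lambda,g)\mapsto z(\lambda)\alpha_g,
\]
is an isomorphism of topological groups. Thus $\Aut(E)/z(\R)\cong G$, and this
group acts on the normalized units (taken up to phases) by $\rho$.
\end{theorem}

This lists all locally compact gauge groups of type $II_N$ systems, together
with their actions. Indeed, given such a system, one takes $G=\Aut(E)/z(\R)$
and lets $\rho$ be induced by $\Theta\mapsto m_\Theta$.

\begin{corollary}
(a) For each $1\le N\le\infty$ there is a type $II_N$ system all of whose
automorphisms are trivial.

(b) For $1\le N<\infty$, every closed subgroup of $M(K)$ equals $\Mot(E)$ for
some type $II_N$ system $E$ whose automorphisms are determined by their
restrictions to $E^0$.

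(c) For each $1\le N\le\infty$ and each second countable locally compact group
$G$, the group $\R\times G$ is the gauge group of a type $II_N$ system. In
particular, a locally compact gauge group need not be a Lie group.
\end{corollary}

\begin{proof}
In (a) let $G$ be trivial, in (b) let $\rho$ be the inclusion, and in (c) let
$\rho$ be trivial.
\end{proof}

A subgroup of $M(K)$ is \emph{Polishable} if it has a Polish group topology at
least as fine as the inherited one. The group $\Mot(E)$ is always Polishable,
being the quotient of the Polish group $\Aut(E)$ by a closed subgroup. For
abelian groups there is no other restriction.

\begin{theorem}\label{abelian}
Let $1\le N<\infty$. An abelian subgroup $H\subset M(K)$ equals $\Mot(E)$ for
some Arveson system $E$ of type $II_N$ if and only if $H$ is Polishable.
\end{theorem}

Every uncountable abelian Polish group has Polishable subgroups of arbitrarily
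high Borel rank \cite{Hj}. Taking groups of shifts of $\C$, we see that already
in type $II_1$ the orbit of a unit can have arbitrarily high Borel rank.

Theorem \ref{main} is proved in Sect.~\ref{s:main}, and Theorem \ref{abelian}
in Sect.~\ref{s:ab}.

Besides \cite{Ts08}, the closest earlier results are the following. Markiewicz
and Powers \cite{MP} found type $II_1$ examples whose gauge group is not
$2$-fold transitive on the units. For Warren's noise, shifts extend and
rotations do not \cite{Ts06}. Gauge groups of certain families of type $II_0$
were computed in \cite{APP,JM}.

Several ideas are borrowed. The use of an infinite tensor product as an
obstruction, and the plan of attaching it to random instants, come from
\cite[Sections 3, 10, 11]{Ts08}; an infinite tensor product also underlies the
examples of \cite{MP}. Iterated accumulation of random points appears in
\cite[Sect.~4]{Li}. We recognize the generations of marks by the cluster
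construction of Bhat, Lindsay and Mukherjee \cite{BLM}. The averages of
Sect.~\ref{s:rigid} are macroscopic observables in the sense of \cite{He}, and
the quantity measured in Sect.~\ref{s:tests} is the Wigner function, written as
the expectation of a reflection \cite{Ro}. Sect.~\ref{s:char} adapts the idea
of covering an abelian Polish group by a group of summable series; compare
\cite{GP}.

Sections \ref{s:marks}--\ref{s:towers} treat extensions by marks in general.
Sections \ref{s:tests}--\ref{s:main} choose the extensions so as to leave a
given group. Sections \ref{s:char} and \ref{s:ab} deal with abelian groups.

\section{The idea on a toy model}\label{s:toy}

This section is informal, and no proof relies on it.

Take unit vectors $\psi_1,\psi_2,\dots$ in a Hilbert space $X$. A unitary
operator $U$ of $X$, applied to every factor, acts on $\bigotimes_n(X,\psi_n)$
(after an adjustment of phases) exactly when
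$\sum_n(1-|\ip{U\psi_n}{\psi_n}|^2)<\infty$. Let the sequence run through a
dense subset of the unit sphere, repeating each vector infinitely often. Then
only scalars pass this test.

To let a group $G$ of unitary operators pass, take the direct integral of the
spaces $\bigotimes_n(X,g\psi_n)$ over $g\in G$. The label $g$ can be read off
from the factors by the law of large numbers. For this reason nothing passes
except $G$ and the scalars.

In an Arveson system the factors have to live on shorter and shorter time
intervals, and two difficulties arise. First, the vectors $\psi_n$ must detect
an automorphism during a very short time. We use superpositions of two distant
units for this. Second, the direct integral has new symmetries, such as
multiplication by a phase depending on $g$. So the construction has to be
repeated, each step removing the new symmetries of the step before.

\section{Modules: extensions by marks}\label{s:marks}

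\begin{definition}
A \emph{module} over an Arveson system $F$ is a Borel field $R=(R_t)_{t>0}$ of
non-zero Hilbert spaces with a Borel multiplication $R_s\times F_t\to R_{s+t}$
that induces unitary operators $R_s\otimes F_t\to R_{s+t}$ and satisfies
$(xy)y'=x(yy')$.

For $\theta\in\Aut(F)$, a \emph{$\theta$-map} between modules $R$ and $R'$ is a
Borel family of bounded operators $V_t:R_t\to R'_t$ with
$V_{s+t}=V_s\otimes\theta_t$. If $R'=R$ and all $V_t$ are unitary, the pair
$(\theta,V)$ is a \emph{symmetry} of $R$.
\end{definition}

Symmetries form a group, which contains the pairs
$(z(\lambda),(e^{i\lambda t})_t)$. A $\theta$-map is determined by any one of
its operators $V_t$.

For $0<r<s\le t$ and $b\in B(F_{s-r})$, let $b^{(r,s)}$ be the operator
$1\otimes b\otimes1$ on $R_t=R_r\otimes F_{s-r}\otimes F_{t-s}$; the last
factor is absent if $s=t$. Every $\theta$-map satisfies
\begin{equation}\label{cov}
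V_t\,b^{(r,s)}=(\theta b\theta^{-1})^{(r,s)}\,V_t .
\end{equation}

Let $\Delta_t$ be the set of finite subsets $Z=\{\tau_1<\dots<\tau_k\}$ of
$(0,t)$. The points $\tau_i$ are called \emph{marks.} We give $\Delta_t$ the
measure that has mass $1$ at $\emptyset$ and is Lebesgue measure on each
simplex of $k$-point sets. Put $X_t(\emptyset)=F_t$ and
\[
X_t(Z)=F_{\tau_1}\otimes R_{\tau_2-\tau_1}\otimes\dots\otimes R_{t-\tau_k},
\qquad
F[R]_t=\int^\oplus_{\Delta_t}X_t(Z)\,dZ .
\]

Cutting at the point $s$ identifies $\Delta_{s+t}$ with
$\Delta_s\times\Delta_t$, up to a null set. Let $Z$ correspond to $(Z',Z'')$.
Multiplying the last factor of $X_s(Z')$ by the first factor of $X_t(Z'')$
gives a unitary operator $X_s(Z')\otimes X_t(Z'')\to X_{s+t}(Z)$. These
operators define an associative multiplication
$F[R]_s\otimes F[R]_t\to F[R]_{s+t}$. The spaces $X_t(Z)$ form a Borel field
over the pairs $(t,Z)$. Its square integrable Borel sections generate a Borel
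structure on $F[R]$, and the multiplication is Borel by Fubini's theorem. Thus
$F[R]$ is an Arveson system. It contains $F$ as the subsystem without marks.

A symmetry $(\theta,V)$ gives an automorphism $\theta[V]$ of $F[R]$, acting on
$X_t(Z)$ as $\theta\otimes V\otimes\dots\otimes V$.

\begin{proposition}\label{marks}
Suppose that $F$ has a unit. Then every automorphism $\Theta$ of $F[R]$ with
$\Theta F=F$ equals $\theta[V]$ for exactly one symmetry $(\theta,V)$ of $R$.
\end{proposition}

\begin{proof}
The automorphism $\theta[V]$ determines $\theta$ and almost every $V_t$, which
gives uniqueness. For existence, let $\theta=\Theta|_F$ and let $v$ be a
normalized unit of $F$.

For $0\le r<s\le t$, the operator $\Theta_t$ commutes with the projection onto
$F[R]_r\otimes F_{s-r}\otimes F[R]_{t-s}$. This projection is multiplication by
the indicator of $\{Z:Z\cap(r,s)=\emptyset\}$. Such sets generate the Borel
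$\sigma$-field of $\Delta_t$, so $\Theta_t$ is decomposable. Denote by
$T(t,\tau)$ its fibre over $\{\tau\}$, a unitary operator on
$F_\tau\otimes R_{t-\tau}$. For fixed $r,t>0$ and almost all $\tau\in(0,t)$,
multiplicativity gives
\begin{align}
T(r+t,r+\tau)&=\theta_r\otimes T(t,\tau),\label{left}\\
T(t+r,\tau)&=T(t,\tau)\otimes\theta_r.\label{right}
\end{align}

Fix $t$. The subspaces $F_rv_{t-r}$ of $F_t$ increase with $r$. By
separability, for all but countably many $\tau<t$ the union of the spaces
$F_rv_{\tau-r}$ over rational $r<\tau$ is dense in $F_\tau$. By \eqref{left},
for almost all $\tau$ the operator $T'=(\theta_\tau^{-1}\otimes1)T(t,\tau)$ has
the form $1_{F_r}\otimes(\cdots)$ for every rational $r<\tau$. Hence, for
$x,x'\in F_r$ and $y,y'\in R_{t-\tau}$,
\[
\ip{T'(xv_{\tau-r}\otimes y)}{x'v_{\tau-r}\otimes y'}
=\ip x{x'}\,\ip{T'(v_\tau\otimes y)}{v_\tau\otimes y'} .
\]
By density, $T(t,\tau)=\theta_\tau\otimes V^t_{t-\tau}$ for almost all $\tau$,
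where $s\mapsto V^t_s$ is a measurable field of unitary operators on $R_s$,
$s<t$. By \eqref{left} again, $V^{t+r}_s=V^t_s$ for almost all $s<t$. So there
is a single Borel field of unitary operators $(V_s)_{s>0}$ that agrees almost
everywhere with each $V^t$. By \eqref{right}, for each $r$ we have
$V_{s+r}=V_s\otimes\theta_r$ for almost all $s$.

Call $s$ good if $V_t=V_s\otimes\theta_{t-s}$ for almost all $t>s$. By Fubini's
theorem almost all $s$ are good. If $s<s'$ are both good, comparison at a
suitable $t>s'$ gives $V_{s'}=V_s\otimes\theta_{s'-s}$. We may therefore
redefine $V_t$ as $V_s\otimes\theta_{t-s}$ with any good $s<t$. This changes
$V$ only on a null set and makes $(\theta,V)$ a symmetry.

Now $\Theta$ and $\theta[V]$ agree on vectors with at most one mark. Products
of such vectors are total in $F[R]_t$, since the points of a finite set are
separated by a fine enough partition. Thus $\Theta=\theta[V]$.
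\end{proof}

\section{Modules: infinite tensor products}\label{s:itp}

Let $\ell_n>0$ be summable, let $t_n=\ell_n+\ell_{n+1}+\cdots$, and let
$\psi_n\in F_{\ell_n}$ be vectors of norm $1$. For $t>0$ define $S(\psi)_t$ as
the inductive limit of the spaces $F_{t-t_n}$ (over $n$ with $t_n<t$) under the
isometries
\[
F_{t-t_n}\to F_{t-t_{n+1}},\qquad x\mapsto\psi_nx .
\]
Let $j_n:F_{t-t_n}\to S(\psi)_t$ be the canonical isometries. The rule
$j_n(x)y=j_n(xy)$ makes $S(\psi)$ a module over $F$. Its Borel structure is
generated by the images under the $j_n$ of Borel sections of $F$. Note that
\[
S(\psi)_{t_1}=\bigotimes_{n\ge1}(F_{\ell_n},\psi_n).
\]
The $n$-th factor occupies the interval $(t_{n+1},t_n)$, which we call the
$n$-th \emph{slot.} In any module we abbreviate $b^{(t_{n+1},t_n)}$ to
$b^{[n]}$.

We use the following theorem of von Neumann \cite{vN}. The algebras $B(X_n)$
together act irreducibly on $\bigotimes_n(X_n,\psi_n)$. The actions on
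$\bigotimes_n(X_n,\psi_n)$ and $\bigotimes_n(X_n,\psi'_n)$ are unitarily
equivalent if and only if $\sum_n(1-|\ip{\psi_n}{\psi'_n}|^2)<\infty$.

\begin{lemma}\label{vN}
Let $\psi,\psi'$ be two sequences as above, with the same $\ell_n$, and let
$\theta\in\Aut(F)$. If $\sum_n(1-|\ip{\theta\psi_n}{\psi'_n}|^2)<\infty$, then
there is a unitary $\theta$-map $S(\psi)\to S(\psi')$. Otherwise every
$\theta$-map $S(\psi)\to S(\psi')$ is zero.
\end{lemma}

\begin{proof}
Apply von Neumann's theorem to $\theta\psi_n$ and $\psi'_n$. The second claim
follows by \eqref{cov} and Schur's lemma. If the series converges, we get a
unitary $T:S(\psi)_{t_1}\to S(\psi')_{t_1}$ with
$Tb^{[n]}=(\theta b\theta^{-1})^{[n]}T$ for all $n$ and $b$. Then
$T=V_{t_n}\otimes\theta_{t_1-t_n}$ for some unitary $V_{t_n}$, for every $n>1$.
Put $V_t=V_{t_n}\otimes\theta_{t-t_n}$ for $t>t_n$.
\end{proof}

\begin{lemma}\label{lln}
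Let $b_n\in B(F_{\ell_n})$ be contractions, and let
$\ip{b_n\psi_n}{\psi_n}\to\gamma$ along an infinite set
$\Lambda\subset\{n:t_n\le t\}$. Then the averages of $b_n^{[n]}$ over the first
$k$ elements of $\Lambda$ converge strongly on $S(\psi)_t$ to $\gamma\cdot1$,
as $k\to\infty$.
\end{lemma}

\begin{proof}
The averages are contractions, so it suffices to consider a vector $x$ in the
range of some $j_m$. The vectors $b_n^{[n]}x-\ip{b_n\psi_n}{\psi_n}x$ with
$n\ge m$ are pairwise orthogonal and have norm at most $\|x\|$. Therefore their
averages tend to $0$.
\end{proof}

\section{Towers of extensions}\label{s:towers}

\begin{definition}
Let $F'\subset F$ be a subsystem, with orthogonal projections
$P_t:F_t\to F'_t$. A module $R$ over $F$ \emph{avoids} $F'$ if, for every $t$,
no non-zero vector of $R_t$ is fixed by all the projections $P^{(s,t)}$,
$0<s<t$.
\end{definition}

These projections decrease as $s\downarrow0$, so it is enough to use a sequence
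of values of $s$ tending to $0$. A vector fixed by all of them is fixed by
every $P^{(r,s)}$ with $0<r<s\le t$. If $R$ avoids $F'$, it avoids all
subsystems of $F'$, and the defining property persists when $R_t$ is tensored
with a Hilbert space. By Lemma \ref{lln},
\begin{equation}\label{avoid}
S(\psi)\text{ avoids }F'\quad\text{if}\quad\liminf_n\|P\psi_n\|=0 .
\end{equation}

\begin{definition}
A \emph{tower} is a finite or infinite sequence $E^0\subset E^1\subset\cdots$
with at least two terms, starting with the Fock system, such that
$E^{k+1}=E^k[R^k]$ and the modules $R^k$ satisfy:
\begin{itemize}
\item $R^0$ avoids $\C v$ for every unit $v$ of $E^0$;
\item $R^k$ avoids $E^{k-1}$ for $k\ge1$.
\end{itemize}
The \emph{union} of the tower is the Arveson system $E$, where $E_t$ is the
completion of $\bigcup_kE^k_t$.
\end{definition}

\begin{proposition}\label{tower}
The union $E$ of a tower has type $II_N$, with classical part $E^0$. Every
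automorphism of $E$ maps each $E^k$ onto itself.
\end{proposition}

Two lemmas precede the proof.

\begin{lemma}\label{nounits}
If $R$ avoids $\C v$ for every unit $v$ of $F$, then every unit of $F[R]$ lies
in $F$.
\end{lemma}

\begin{proof}
Let $v$ be a unit of $F[R]$, and $v^{(k)}$ its component with exactly $k$
marks. The section $v^{(0)}$ is multiplicative. If $v^{(0)}_t=0$, then
$v^{(0)}_{t/n}=0$, so $v_t=(v_{t/n})^n$ has at least $n$ marks for every $n$.
This is impossible. Thus $v^{(0)}$ is a unit of $F$.

We have $v^{(1)}_t=v^{(1)}_sv^{(0)}_{t-s}+v^{(0)}_sv^{(1)}_{t-s}$. Hence, for
almost all $\tau$ and all rational $s\in(\tau,t)$, the value of $v^{(1)}_t$ at
$\{\tau\}$ lies in $F_\tau\otimes R_{s-\tau}v^{(0)}_{t-s}$. Since $R$ avoids
$\C v^{(0)}$, we get $v^{(1)}=0$.

Consequently $v_t=(v_{t/n})^n$ vanishes at almost every $Z$ that has exactly
one point in some interval $(\frac{i-1}nt,\frac int)$. Almost every non-empty
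$Z$ is of this kind for large $n$. So $v=v^{(0)}$.
\end{proof}

For a subsystem $F\subset E$ with projections $P_t$, put
\[
D_t(F)=\bigl\{x\in E_t:\bigl((1-P_s)\otimes(1-P_{t-s})\bigr)x=0
\text{ for all }s\in(0,t)\bigr\}.
\]
Let $F^+_t$ be the closed span of the products $x_1\cdots x_n$, where
$x_i\in D_{s_i}(F)$ and $s_1+\dots+s_n=t$. This is the cluster construction of
\cite{BLM}. Clearly, an automorphism of $E$ that preserves $F$ also preserves
$F^+$.

\begin{lemma}\label{cluster}
In the union of a tower, $(E^k)^+=E^{k+1}$ whenever $E^{k+1}$ is defined.
\end{lemma}

\begin{proof}
The vectors of $E^k[R^k]_t$ with at most one mark belong to $D_t(E^k)$. Their
products are total in $E^{k+1}$, so $E^{k+1}\subset(E^k)^+$.

Conversely, let $x\in D_t(E^k)$, and denote by $P^m$ the projections onto
$E^m$. It suffices to show that $y=(P^{m+1}_t-P^m_t)x$ vanishes for every
$m\ge k+1$. The projections $P^m_t=P^m_s\otimes P^m_{t-s}$ and $P^{m+1}_t$
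commute with $(1-P^k_s)\otimes(1-P^k_{t-s})$, so $y\in D_t(E^k)$.

The vector $y\in E^m[R^m]_t$ is a section over the non-empty sets $Z$. Let
$\tau$ be the last point of $Z$, and let $s\in(\tau,t)$. On the fibre over $Z$,
the operator $P^k_s\otimes1$ is zero, while $1\otimes P^k_{t-s}$ acts on the
last factor $R^m_{t-\tau}$ as $(P^k)^{(s-\tau,t-\tau)}$. So for almost all $Z$
the value $y(Z)$ is fixed by these projections, for all rational
$s\in(\tau,t)$. The module $R^m$ avoids $E^{m-1}\supset E^k$, and therefore
$y=0$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{tower}]
By Lemma \ref{nounits} and induction, all units of $E^k$ lie in $E^0$. Let $v$
be a unit of $E$. The section $P^kv$ is multiplicative, so it vanishes either
everywhere or nowhere. For large $k$ it does not vanish, and hence lies in
$E^0$. Thus $v$ lies in $E^0$, and $E^0$ is the classical part. It is a proper
subsystem, since $E^1\ne E^0$.

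Automorphisms preserve the classical part. By Lemma \ref{cluster} they preserve
$E^1,E^2,\dots$ in turn.
\end{proof}

\section{Tests for automorphisms}\label{s:tests}

\begin{definition}
Let $\A$ be a subgroup of $\Aut(F)$ containing $z(\R)$. A \emph{test} for $\A$
is a family $(\psi_\ell,b_\ell)_{\ell>0}$ of vectors $\psi_\ell\in F_\ell$ of
norm $1$ and self-adjoint contractions $b_\ell\in B(F_\ell)$, such that the
limit
\[
\varphi(\theta)=\lim_{\ell\to0}\ip{b_\ell\,\theta\psi_\ell}{\theta\psi_\ell}
\]
exists for every $\theta\in\A$. A countable family of tests, with limits
$\varphi_j$, is \emph{complete} if the equalities
$\varphi_j(\theta)=\varphi_j(\theta')$ for all $j$ imply that
$\theta^{-1}\theta'$ is trivial.
\end{definition}

\begin{proposition}\label{fock}
The group $\Aut(E^0)$ has a complete family of tests, each of which satisfies
$\ip{\psi_\ell}{u^a_\ell}\to0$ as $\ell\to0$, for all $a\in K$.
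\end{proposition}

\begin{proof}
For $p\in K$ let $\Pi^p=\sigma(a\mapsto2p-a)$. By \eqref{sigma},
\[
\Pi^pu^a_t=e^{-2it\,\omega(p,a)}u^{2p-a}_t .
\]
So $\Pi^p$ is the only automorphism that induces the reflection in $p$ and
fixes $u^p$. It follows that $\Pi^p$ is an involution, hence self-adjoint. It
also follows that $\theta^{-1}\Pi^p\theta=\Pi^q$ for $\theta\in\Aut(E^0)$,
where $q=m_\theta^{-1}(p)$.

For $p\in K$ and $\xi\in K\setminus\{0\}$ put
\[
\psi_\ell=\frac1{\sqrt2}\bigl(u^{\xi/\ell}_\ell+i\,u^{-\xi/\ell}_\ell\bigr),
\qquad b_\ell=\Pi^p_\ell .
\]
By \eqref{units} the scalar product of $u^{\xi/\ell}_\ell$ and
$u^{-\xi/\ell}_\ell$ is real, so $\|\psi_\ell\|=1$. Also
$\ip{\psi_\ell}{u^a_\ell}\to0$, since $\ell\|a\mp\xi/\ell\|^2\to\infty$. Again
by \eqref{units},
\[
|\ip{\Pi^qu^a_\ell}{u^a_\ell}|=e^{-2\ell\|q-a\|^2},\qquad
\ip{\Pi^qu^a_\ell}{u^{-a}_\ell}=e^{-2\ell\|q\|^2-4i\ell\,\omega(q,a)} .
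\]
We substitute $a=\pm\xi/\ell$ and let $\ell\to0$. The diagonal terms disappear,
and
\[
\ip{b_\ell\,\theta\psi_\ell}{\theta\psi_\ell}=\ip{\Pi^q\psi_\ell}{\psi_\ell}
\to\frac{-ie^{-4i\omega(q,\xi)}+ie^{4i\omega(q,\xi)}}2
=-\sin4\omega(m_\theta^{-1}(p),\xi).
\]
Let $p$ and $\xi$ run over a countable dense subset of $K\setminus\{0\}$. By
continuity, the resulting limits determine $\sin4\omega(m_\theta^{-1}(p),\xi)$
for all $p,\xi\in K$. Differentiating in $\xi$ at $0$, we recover
$m_\theta^{-1}(p)$. Finally, $m_\theta$ determines $\theta$ up to a trivial
automorphism.
\end{proof}

\section{A module with prescribed symmetries}\label{s:rigid}

From now on $G$ and $\rho$ are as in Theorem \ref{main}, and $c$ is the
continuous function \eqref{cocycle}. It satisfies
$c(h,kg)+c(k,g)=c(h,k)+c(hk,g)$. We use a left Haar measure on $G$, and write
$L_h$ for left translation on $L_2(G)$.

\begin{definition}\label{action}
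A \emph{$c$-action} of $G$ on $F$ is a map $g\mapsto\alpha_g\in\Aut(F)$ such
that

(a) $\alpha_g\alpha_h=z(c(g,h))\alpha_{gh}$;

(b) $g\mapsto(\alpha_g)_t$ is strongly continuous for each $t$;

(c) if $\alpha_g^{-1}\alpha_h$ is trivial, then $\alpha_g=\alpha_h$.
\end{definition}

For example, $g\mapsto\sigma(\rho(g))$ is a $c$-action on $E^0$. Note that
$(\alpha_g)_t$ is jointly Borel in $(g,t)$, being continuous in $g$ and Borel
in $t$.

Let a $c$-action $\alpha$ on $F$ be given. Let $\A$ be a subgroup of $\Aut(F)$
that contains $z(\R)$ and all $\alpha_g$, and has a complete family of tests
$(\psi^j_\ell,b^j_\ell)$, $j\in\N$. We split $\N$ into infinite sets
$\Lambda_j$ and put
\[
\ell_n=2^{-n},\qquad\psi_n=\psi^j_{\ell_n},\quad b_n=b^j_{\ell_n}
\quad\text{for }n\in\Lambda_j .
\]
Then $t_1=1$. With $S=S(\psi)$, define a module $R$ over $F$ by
\begin{equation}\label{R}
R_t=L_2(G;S_t)=L_2(G)\otimes S_t,\qquad(fy)(g)=f(g)\,(\alpha_g^{-1}y).
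\end{equation}
The operator $b^{[n]}$ on $R_t$ is decomposable over $G$, and its fibre at $g$
is the operator $(\alpha_g^{-1}b\alpha_g)^{[n]}$ on $S_t$.

For $h\in G$ put
\[
V^h_t=\bigl(L_h\,e^{itc(h,\cdot)}\bigr)\otimes1,\qquad\text{that is,}\quad
(V^h_tf)(hg)=e^{itc(h,g)}f(g).
\]

\begin{proposition}\label{rigid}
(a) The pairs $(\alpha_h,V^h)$ are symmetries of $R$, and
$V^h_tV^k_t=e^{itc(h,k)}V^{hk}_t$.

(b) Let $F'\subset F$ be a subsystem with projections $P_t$. Suppose that for
each $g$ there is $j$ such that $P_\ell\,\alpha_g\psi^j_\ell\to0$ as
$\ell\to0$. Then $R$ avoids $F'$.

(c) Every symmetry $(\theta,V)$ of $R$ with $\theta\in\A$ has the form
\[
\theta=z(\lambda)\alpha_h,\qquad V_t=e^{i\lambda t}\,V^h_t\,(Y\otimes1)
\]
for some $\lambda\in\R$, $h\in G$ and a unitary operator $Y$ on $L_2(G)$.
\end{proposition}

\begin{proof}
(a) For $f\in R_s$ and $y\in F_t$, the identity
$\alpha_{hg}^{-1}\alpha_h=z(c(h,g))\alpha_g^{-1}$ gives
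\[
\bigl((V^h_sf)(\alpha_hy)\bigr)(hg)
=e^{i(s+t)c(h,g)}f(g)(\alpha_g^{-1}y)=\bigl(V^h_{s+t}(fy)\bigr)(hg).
\]
The second claim is the cocycle identity for $c$.

(b) Let $f\in R_t$ be fixed by all $P^{(s,t)}$. For almost all $g$, the vector
$f(g)$ is fixed by $(\alpha_g^{-1}P\alpha_g)^{[n]}$ for all large $n$. By Lemma
\ref{lln}, the averages of these operators along a suitable $\Lambda_j$ tend
strongly to $0$. So $f=0$.

(c) \emph{Step 1: finding $\theta$.} Let $\theta'\in\A$. On $R_1$, consider the
averages of the operators $(\theta'^{-1}b_n\theta')^{[n]}$ over the first $k$
elements $n$ of $\Lambda_j$. By Lemma \ref{lln}, their fibres at $g$ converge
strongly to the scalar $\varphi_j(\theta'\alpha_g)$. By dominated convergence,
the averages converge strongly to the operator $\Phi_j(\theta')$ of
multiplication by the Borel function $g\mapsto\varphi_j(\theta'\alpha_g)$. By
\eqref{cov}, $V_1^{-1}b_n^{[n]}V_1=(\theta^{-1}b_n\theta)^{[n]}$. Hence
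\begin{equation}\label{Phi}
V_1^{-1}\,\Phi_j(1)\,V_1=\Phi_j(\theta)\qquad\text{for all }j .
\end{equation}

Write $\varphi=(\varphi_j)_j:\A\to[-1,1]^\N$. By \eqref{Phi} and the functional
calculus, for every Borel set $B\subset[-1,1]^\N$ the multiplications by
$1_B(\varphi(\alpha_g))$ and by $1_B(\varphi(\theta\alpha_g))$ are unitarily
equivalent. The sets
\[
\{\varphi(\alpha_g):g\in G\},\qquad\{\varphi(\theta\alpha_g):g\in G\}
\]
are analytic. If they were disjoint, Lusin's separation theorem
\cite[14.7]{Ke} would give a Borel set $B$ containing the first and missing the
second. Then the operators $1$ and $0$ would be unitarily equivalent. So
$\varphi(\theta\alpha_g)=\varphi(\alpha_{g'})$ for some $g,g'$. Since the
family of tests is complete, $\theta=z(\lambda)\alpha_h$ with $h=g'g^{-1}$ and
some $\lambda$.

\emph{Step 2: finding $V$.} Dividing $(\theta,V)$ by the symmetry
$(z(\lambda)\alpha_h,e^{i\lambda t}V^h_t)$, we may assume that $\theta=1$. Let
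$\M\subset L_\infty(G)$ be the von Neumann algebra of all bounded Borel
functions of $\varphi(\alpha_g)$. By \eqref{Phi}, $V_1$ commutes with
$\M\otimes1$.

By completeness and \ref{action}(c), $\alpha_g$ depends only on
$\varphi(\alpha_g)$. A Borel subset of $G$ that is a union of fibres of the
Borel map $g\mapsto\varphi(\alpha_g)$ is the preimage of a Borel set, again by
the separation theorem. So the matrix coefficients of $g\mapsto(\alpha_g)_t$
belong to $\M$. In other words, the operator $\tilde\alpha_t$ of multiplication
by $(\alpha_g)_t$ on $L_2(G)\otimes F_t$ belongs to
$\M\mathbin{\overline\otimes}B(F_t)$.

Consider the tensor factor $L_2(G)\otimes F_{\ell_n}$ of
$R_1=L_2(G)\otimes\bigotimes_n(F_{\ell_n},\psi_n)$. On it, $b^{[n]}$ acts as
$\tilde\alpha_{\ell_n}^{-1}(1\otimes b)\tilde\alpha_{\ell_n}$. These operators,
together with $\M\otimes1$, generate the von Neumann algebra
\[
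\tilde\alpha_{\ell_n}^{-1}\bigl(\M\mathbin{\overline\otimes}B(F_{\ell_n})\bigr)
\tilde\alpha_{\ell_n}=\M\mathbin{\overline\otimes}B(F_{\ell_n}).
\]
By \eqref{cov}, $V_1$ commutes with this algebra for every $n$. By
irreducibility it commutes with $\M\mathbin{\overline\otimes}B(S_1)$. Therefore
$V_1=Y\otimes1$, where $Y$ is unitary and commutes with $\M$.

Since $Y$ commutes with every $\tilde\alpha_t$, the constant family
$Y\otimes1$ is a $1$-map of $R$, by \eqref{R}. It agrees with $V$ at $t=1$,
hence for all $t$.
\end{proof}

\section{The tower of a locally compact group}\label{s:main}

We keep the setting of Sect.~\ref{s:rigid}. Assume in addition that $F$
contains $E^0$, that all elements of $\A$ preserve $E^0$, and that $\alpha_g$
extends $\sigma(\rho(g))$. Put
\[
\alpha'_g=\alpha_g[V^g],\qquad
\A'=\{\Theta\in\Aut(F[R]):\Theta F=F,\ \Theta|_F\in\A\}.
\]
The next proposition allows us to repeat the construction with $F[R]$ in place
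of $F$.

\begin{proposition}\label{step}
(a) The restriction to $F$ of every $\Theta\in\A'$ is $z(\lambda)\alpha_h$ for
some $\lambda$ and $h$.

(b) The map $\alpha'$ is a $c$-action on $F[R]$, and
$(\lambda,g)\mapsto z(\lambda)\alpha'_g$ is one-to-one.

(c) The group $\A'$ has a complete family of tests, in one of which
$\psi_\ell\perp F_\ell$ for all $\ell$.
\end{proposition}

\begin{proof}
Let $\Theta\in\A'$. By Propositions \ref{marks} and \ref{rigid}(c),
$\Theta=\theta[V]$ with $\theta=z(\lambda)\alpha_h$, which proves (a).
Moreover, $V_t=\pi_t(\Theta)\otimes1$, where
\[
\pi_t(\Theta)=e^{i\lambda t}L_h\,e^{itc(h,\cdot)}\,Y .
\]
As $t\to0$, these operators converge strongly to the unitary operator
$\pi(\Theta)=L_hY$. Each $\pi_t$ is a homomorphism, by the uniqueness in
Prop.~\ref{marks}. So $\pi$ is a homomorphism as well, and
$\pi(z(\lambda)\alpha'_g)=L_g$.

(b) The last equality shows that $z(\lambda)\alpha'_g$ determines $g$, and then
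$\lambda$. This gives injectivity and \ref{action}(c). Condition
\ref{action}(a) follows from \ref{rigid}(a). Condition \ref{action}(b) follows
by dominated convergence, since $V^g_t$ is strongly continuous in $g$.

(c) Fix a Borel field of vectors $y_t\in S_t$ of norm $1$. Define isometries
\[
J_\ell:\C\oplus L_2(G)\to F[R]_\ell
\]
as follows. The section $J_\ell(\zeta,f)$ takes the value $\zeta u_\ell$ at
$\emptyset$, the value $\ell^{-1/2}u_\tau\otimes f\otimes y_{\ell-\tau}$ at
$\{\tau\}$, and the value $0$ at larger sets.

The corresponding values of $\Theta J_\ell(\zeta,f)$ are $\zeta\theta u_\ell$
and
$\ell^{-1/2}\theta u_\tau\otimes\pi_{\ell-\tau}(\Theta)f\otimes y_{\ell-\tau}$.
Since $\theta u$ is a normalized unit of $E^0$, \eqref{units} gives
$\|\theta u_\tau-u_\tau\|\to0$ as $\tau\to0$. Therefore, for all
$x\in\C\oplus L_2(G)$,
\begin{equation}\label{J}
\bigl\|\Theta J_\ell x-J_\ell\bigl(1\oplus\pi(\Theta)\bigr)x\bigr\|\to0
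\qquad\text{as }\ell\to0 .
\end{equation}

Let $x,x'$ run over a countable dense subset of the unit sphere of
$\C\oplus L_2(G)$ that contains a vector of the form $(0,f)$. Let
$\psi_\ell=J_\ell x$, and let $b_\ell$ be the projection onto $\C J_\ell x'$.
By \eqref{J} this is a test for $\A'$, with the limit
$|\ip{(1\oplus\pi(\Theta))x}{x'}|^2$. For $x=(0,f)$ we have
$\psi_\ell\perp F_\ell$. The limits of these tests determine the unitary
operator $1\oplus\pi(\Theta)$ up to a scalar factor. Because of the first
summand, they determine $\pi(\Theta)$ exactly.

We add the given tests for $\A$, extending their operators by zero; they are
tests for $\A'$. Suppose that $\Theta$ and $\Theta'$ have the same limits in
all the tests. Then for some $\mu$ the automorphism
$\Psi=z(\mu)\Theta^{-1}\Theta'$ is the identity on $F$, and $\pi(\Psi)=1$. By
Step 2 in the proof of Prop.~\ref{rigid}, $\Psi=1[Y\otimes1]$ for some $Y$. But
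$Y=\pi(\Psi)=1$, so $\Psi=1$. The family is complete.
\end{proof}

\begin{remark}\label{uniform}
For $\Theta=\alpha'_g$ the convergence in \eqref{J} is uniform on compact sets
of $g$. Indeed, in this case $\theta u=u^{\rho(g)(0)}$ and
$\pi_t(\Theta)=L_ge^{itc(g,\cdot)}$, and the functions $\rho$ and $c$ are
continuous.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
We start with $E^0$, the group $\A_0=\Aut(E^0)$, the $c$-action
$\sigma\circ\rho$ and the tests of Prop.~\ref{fock}. Repeated use of \eqref{R}
and Prop.~\ref{step} gives systems $E^{k+1}=E^k[R^k]$, groups
$\A_{k+1}=\A_k'$, and $c$-actions that extend one another. We denote all these
actions by $\alpha$. By induction, $\A_k$ consists of all automorphisms of
$E^k$ that preserve $E^0,\dots,E^{k-1}$.

The sequence $(E^k)_k$ is a tower, by Prop.~\ref{rigid}(b). For $k=0$ we use
that $\alpha_g^{-1}$ maps units to units and that
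$\ip{\psi_\ell}{u^a_\ell}\to0$. For $k\ge1$ we use that $\alpha_g$ preserves
$E^{k-1}$ and that one of the tests has $\psi_\ell\perp E^{k-1}_\ell$.

Let $E$ be the union. By Prop.~\ref{tower} it has type $II_N$, with classical
part $E^0$. The $\alpha_g$ extend to automorphisms of $E$, and
$(\lambda,g)\mapsto z(\lambda)\alpha_g$ is a homomorphism $G_\rho\to\Aut(E)$.
By \ref{step}(b) it is one-to-one, even after restriction to $E^1$.

Let $\Theta\in\Aut(E)$. By Prop.~\ref{tower}, $\Theta|_{E^{k+1}}\in\A_{k+1}$
for every $k$. By \ref{step}(a), $\Theta|_{E^k}=z(\lambda_k)\alpha_{g_k}$ for
some $\lambda_k,g_k$. Restriction to $E^1$ shows that $(\lambda_k,g_k)$ is the
same for all $k\ge1$. Hence $\Theta=z(\lambda_1)\alpha_{g_1}$, and the
homomorphism is onto.

It is continuous, by \ref{action}(b) and dominated convergence. To see that the
inverse is continuous, let $z(\lambda_n)\alpha_{g_n}\to1$. Take a relatively
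compact open neighborhood $O$ of the identity in $G$, and the section
$x_t=J_t(0,1_O)\in E^1_t$. If $g_nO\cap O=\emptyset$, then
$z(\lambda_n)\alpha_{g_n}x_t\perp x_t$ for all $t$. So $g_n\in OO^{-1}$ for
large $n$, and $g_n$ tends to the identity. Then $z(\lambda_n)\to1$, so
$\int_0^1e^{i\lambda_nt}\,dt\to1$ and $\lambda_n\to0$.
\end{proof}

\section{Abelian groups: series of characters}\label{s:char}

No Arveson systems occur in this section. Let $G$ be a locally compact abelian
group. By a \emph{character series} on $G$ we mean a function
\[
q(g)=\sum_nw_n\,|1-\chi_n(g)|^2\in[0,\infty],
\]
where the $\chi_n$ are continuous characters and $w_n\ge0$. Splitting the terms
if necessary, we may always assume that $w_n\le1$.

\begin{proposition}\label{char}
Let $A$ be a second countable locally compact abelian group, and let
$H\subset A$ be a Polishable subgroup. Then there exist a compact metrizable
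abelian group $C$ and character series $q_1,q_2,\dots$ on $A\times C$, such
that $H$ is the projection to $A$ of the set
\[
\Gamma=\{g\in A\times C:q_k(g)<\infty\text{ for all }k\}.
\]
\end{proposition}

We need a lemma first. Let $\Z_2$ be the compact group of $2$-adic integers,
and write $\mathsf e(x)=e^{2\pi ix}$. For a dyadic rational $x$, the function
$\beta\mapsto\mathsf e(\beta x)$ extends from $\Z$ to a continuous character of
$\Z_2$. Consider the character series
\[
\kappa(\beta)=\sum_{r\ge1}2^r\,|1-\mathsf e(\beta2^{-r})|^2,
\qquad\beta\in\Z_2 .
\]
Clearly $\kappa(0)=0$ and $\kappa(1)<\infty$.

\begin{lemma}\label{kappa}
If $\kappa(\beta)<\infty$, then $\beta\in\Z$ and $|\beta|\le\kappa(\beta)$.
\end{lemma}

\begin{proof}
Let $\beta_r\in(-2^{r-1},2^{r-1}]$ be the residue of $\beta$ modulo $2^r$, so
that $\beta_0=0$. We have
$|1-\mathsf e(\beta2^{-r})|\ge4|\beta_r|2^{-r}$. If $\beta_r\ne\beta_{r-1}$,
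then $|\beta_r|\ge2^{r-2}$, and so the $r$-th term of $\kappa(\beta)$ is at
least $2^r$. This can happen only finitely often. Thus $\beta_r$ is eventually
constant, and $\beta\in\Z$. If $\beta\ne0$, take the last $r$ with
$\beta_r\ne\beta_{r-1}$. Then $|\beta|=|\beta_r|\le2^r\le\kappa(\beta)$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{char}]
We write $A$ additively. Let $\|\cdot\|$ be the distance to $0$ in an invariant
metric for the Polish topology of $H$. Such a metric is complete \cite{Kl}. Let
$(d_i)_i$ be a dense sequence in $H$, and let $(\eta_l)_l$ be a sequence of
continuous characters that separates the points of $A$. Choose dyadic rationals
$x_{i,l,r}$ with $|\mathsf e(x_{i,l,r})-\eta_l(d_i)|\le2^{-r}$.

Put $C=\Z_2^{\N\times\N}\times\T^{\N\times\N}$, with coordinates
$\beta_{j,i}\in\Z_2$ and $y_{j,l}\in\T$. Let $\Gamma$ be the set of points
$(a,\beta,y)\in A\times C$ satisfying
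\begin{align*}
&\text{(i)}&&\sum_i\kappa(\beta_{j,i})<\infty&&\text{for all }j;\\
&\text{(ii)}&&\sum_{j,i}\|d_i\|\,\kappa(\beta_{j,i})<\infty;\\
&\text{(iii)}&&\sum_r\Bigl|y_{j,l}-\prod_{i\le r}
 \mathsf e(\beta_{j,i}x_{i,l,r})\Bigr|^2<\infty&&\text{for all }j,l;\\
&\text{(iv)}&&\sum_n|\eta_l(a)-y_{1,l}\cdots y_{n,l}|^2<\infty
 &&\text{for all }l .
\end{align*}
These are countably many conditions, and each says that a character series is
finite.

Assume (i). By Lemma \ref{kappa}, for each $j$ the $\beta_{j,i}$ are integers,
and only finitely many of them are non-zero. Put
$h_j=\sum_i\beta_{j,i}d_i\in H$. For large $r$, the product in (iii) differs
from $\eta_l(h_j)$ by at most $2^{-r}\sum_i|\beta_{j,i}|$. So, given (i),
condition (iii) is equivalent to $y_{j,l}=\eta_l(h_j)$ for all $j,l$.

Let $(a,\beta,y)\in\Gamma$. By (ii) and Lemma \ref{kappa},
$\sum_j\|h_j\|<\infty$. Hence $\sum_jh_j$ converges in $H$, and therefore in
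$A$, to some $h\in H$. By (iv), $\eta_l(a)=\eta_l(h)$ for all $l$. So
$a=h\in H$.

Conversely, let $a\in H$. Choose $h_j=d_{i(j)}$ one after another, so that the
remainders $a_n=a-h_1-\dots-h_n$ satisfy $\|a_n\|\le2^{-n}$ and
$|1-\eta_l(a_n)|\le2^{-n}$ for $l\le n$. Then $\sum_j\|h_j\|<\infty$. Put
$\beta_{j,i}=1$ if $i=i(j)$, and $\beta_{j,i}=0$ otherwise. Put
$y_{j,l}=\eta_l(h_j)$. Conditions (i)--(iv) hold.
\end{proof}

\section{Abelian groups: the extension}\label{s:ab}

\begin{proof}[Proof of Theorem \ref{abelian}]
Necessity was noted in Sect.~\ref{s:def}. Let $H\subset M(K)$ be abelian and
Polishable. Since $N<\infty$, its closure $A$ is a second countable locally
compact abelian group. Prop.~\ref{char} gives a group $G=A\times C$, character
series
\[
q_k(g)=\sum_nw_{k,n}|1-\chi_{k,n}(g)|^2,\qquad0\le w_{k,n}\le1,
\]
and a set $\Gamma$. Let $\rho:G\to A\subset M(K)$ be the projection, so that
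$\rho(\Gamma)=H$.

We take the first three terms $E^0\subset E^1\subset E^2$ of the tower built in
Sect.~\ref{s:main} for $G$ and $\rho$. Let $J^1_\ell$ and $J^2_\ell$ be the
isometries of \eqref{J}, with values in $E^1_\ell$ and $E^2_\ell$. We shall add
one more term, using one module for each series.

\emph{The modules.} Let $Q_1\subset Q_2\subset\cdots$ be compact sets covering
$G$. For every character $\chi$ and every $n$ there is $f\in L_2(G)$ with
$\|f\|=1$ and $\|L_gf-\chi(g)f\|\le2^{-n}$ for $g\in Q_n$. (Take $f$ whose
Fourier transform is supported in a small enough neighborhood of
$\overline\chi$.) Let $f_{k,n}$ be such a vector for $\chi_{k,n}$, and $f_n$ for
the trivial character. Split $\N$ into infinite sets $\Lambda_k$, put
$p_{k,n}=w_{k,n}/2$, and define
\[
x_{k,n}=\bigl(\sqrt{1-p_{k,n}},\sqrt{p_{k,n}}\,f_{k,n}\bigr),\qquad
x'_{k,n}=\begin{cases}(0,f_n)&\text{if }n\in\Lambda_k,\\
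(1,0)&\text{otherwise.}\end{cases}
\]

By Remark \ref{uniform} we can choose $\varepsilon_n\le2^{-n}$ with the
following property. For $\ell=\varepsilon_n$, $\Theta=\alpha_g$, $g\in Q_n$ and
$k\le n$, the left-hand side of \eqref{J} is at most $2^{-n}$, both for
$J^1_\ell x_{k,n}$ and for $J^2_\ell x'_{k,n}$. Let
$\ell_{2n-1}=\ell_{2n}=\varepsilon_n$, and define modules $S^k=S(\psi^k)$ over
$E^2$ by
\[
\psi^k_{2n-1}=J^1_{\varepsilon_n}x_{k,n},\qquad
\psi^k_{2n}=J^2_{\varepsilon_n}x'_{k,n}.
\]
The odd slots will impose the condition $q_k<\infty$, and the even slots will
distinguish the modules from one another.

For fixed $g$ and $k$, as $n\to\infty$,
\begin{align*}
\ip{\alpha_g\psi^k_{2n-1}}{\psi^k_{2n-1}}
 &=1-p_{k,n}+p_{k,n}\chi_{k,n}(g)+O(2^{-n}),\\
\ip{\alpha_g\psi^k_{2n}}{\psi^k_{2n}}&=1+O(2^{-n}).
\end{align*}
For $|\chi|=1$ we have $1-|1-p+p\chi|^2=p(1-p)|1-\chi|^2$. Also
$w_{k,n}/4\le p_{k,n}(1-p_{k,n})\le w_{k,n}/2$. It follows that
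\begin{equation}\label{series}
\sum_n\bigl(1-|\ip{\alpha_g\psi^k_{2n-1}}{\psi^k_{2n-1}}|^2\bigr)<\infty
\quad\Longleftrightarrow\quad q_k(g)<\infty,
\end{equation}
while the corresponding series over the even slots always converges.

For $n\in\Lambda_k$ the vector $\psi^k_{2n}$ is orthogonal to $E^1$. By
\eqref{avoid}, the module $\bigoplus_kS^k$ avoids $E^1$. Put
\[
E=E^2\Bigl[\bigoplus_kS^k\Bigr].
\]
Then $E^0\subset E^1\subset E^2\subset E$ is a tower, so $E$ has type $II_N$ by
Prop.~\ref{tower}.

\emph{The inclusion $H\subset\Mot(E)$.} Let $g\in\Gamma$. By \eqref{series} and
Lemma \ref{vN}, every $S^k$ has a unitary $\alpha_g$-map to itself. Let $V$ be
the direct sum of these maps. Then $\alpha_g[V]$ is an automorphism of $E$, and
its motion is $\rho(g)$.

\emph{The inclusion $\Mot(E)\subset H$.} Let $\Theta\in\Aut(E)$. By
Propositions \ref{tower} and \ref{marks}, $\Theta=\theta[V]$ with
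$\theta\in\A_2$. By \ref{step}(a), $\theta|_{E^1}=z(\lambda)\alpha_g$ for some
$\lambda$ and $g$. Thus $m_\Theta=\rho(g)$.

Fix $k$. The blocks $S^k\to S^{k'}$ of $V$ are $\theta$-maps, and at least one
of them is non-zero. For the corresponding $k'$, Lemma \ref{vN} gives
\[
\sum_n\bigl(1-|\ip{\theta\psi^k_n}{\psi^{k'}_n}|^2\bigr)<\infty .
\]
Suppose that $k'\ne k$. For $n\in\Lambda_k$ the vector $\theta\psi^k_{2n}$ is
orthogonal to $E^1$, while $\psi^{k'}_{2n}=u_{\varepsilon_n}$ lies in $E^1$.
Then infinitely many terms of the series equal $1$, which is impossible. So
$k'=k$.

The vectors in the odd slots lie in $E^1$, where $\theta$ and $\alpha_g$ differ
by a scalar. Hence $q_k(g)<\infty$ by \eqref{series}. This holds for every $k$,
so $g\in\Gamma$ and $m_\Theta\in H$.
\end{proof}

\begin{remark}
The index $N=0$, where there are no motions, is not treated here. We also do
not know whether every non-abelian Polishable subgroup of $M(K)$ is a group of
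motions. For finite $N$, Theorem \ref{main} covers those whose Polish topology
is locally compact. By Lemma \ref{polish}, every group of motions is a quotient
of a closed subgroup of a unitary group; for abelian Polish groups this is no
restriction \cite{GP}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{APP} A.~Alevras, R.T.~Powers, G.L.~Price, \emph{Cocycles for
one-parameter flows of $B(H)$,} J. Funct. Anal. \textbf{230} (2006), 1--64.

\bibitem{Ar} W.~Arveson, \emph{Noncommutative dynamics and $E$-semigroups,}
Springer, 2003.

\bibitem{Ar02} W.~Arveson, \emph{Four lectures on noncommutative dynamics,}
arXiv:math/0207278.

\bibitem{BLM} B.V.R.~Bhat, J.M.~Lindsay, M.~Mukherjee, \emph{Additive units of
product systems,} Trans. Amer. Math. Soc. \textbf{370} (2018);
arXiv:1707.05656.

\bibitem{GP} S.~Gao, V.~Pestov, \emph{On a universality property of some
abelian Polish groups,} Fund. Math. \textbf{179} (2003), 1--15.

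\bibitem{He} K.~Hepp, \emph{Quantum theory of measurement and macroscopic
observables,} Helv. Phys. Acta \textbf{45} (1972), 237--248.

\bibitem{HM} I.~Hirshberg, D.~Markiewicz, \emph{Continuous families of
$E_0$-semigroups,} arXiv:1106.5967.

\bibitem{Hj} G.~Hjorth, \emph{Subgroups of abelian Polish groups,} in: Set
Theory, Trends in Mathematics, Birkh\"auser, 2006, 297--308.

\bibitem{JM} C.~Jankowski, D.~Markiewicz, \emph{Gauge groups of
$E_0$-semigroups obtained from Powers weights,} arXiv:1102.5671.

\bibitem{Ke} A.S.~Kechris, \emph{Classical descriptive set theory,} Springer,
1995.

\bibitem{Kl} V.L.~Klee, \emph{Invariant metrics in groups (solution of a
problem of Banach),} Proc. Amer. Math. Soc. \textbf{3} (1952), 484--487.

\bibitem{Li} V.~Liebscher, \emph{Random sets and invariants for (type II)
continuous tensor product systems of Hilbert spaces,} Mem. Amer. Math. Soc.
\textbf{199} (2009); arXiv:math/0306365.

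\bibitem{MP} D.~Markiewicz, R.T.~Powers, \emph{Local unitary cocycles of
$E_0$-semigroups,} J. Funct. Anal. \textbf{256} (2009); arXiv:0805.2821.

\bibitem{vN} J.~von Neumann, \emph{On infinite direct products,} Compositio
Math. \textbf{6} (1939), 1--77.

\bibitem{Ro} A.~Royer, \emph{Wigner function as the expectation value of a
parity operator,} Phys. Rev. A \textbf{15} (1977), 449--450.

\bibitem{Ts06} B.~Tsirelson, \emph{Automorphisms of the type $II_1$ Arveson
system of Warren's noise,} arXiv:math/0612303.

\bibitem{Ts08} B.~Tsirelson, \emph{On automorphisms of type II Arveson systems
(probabilistic approach),} New York J. Math. \textbf{14} (2008), 539--576;
arXiv:math/0411062.

\end{thebibliography}

\end{document}
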